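\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\fh}{\mathsf{h}}
\newcommand{\fw}{\mathsf{w}}
\newcommand{\fk}{\mathsf{k}}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
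\newcommand{\eps}{\epsilon}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}

\title{Spectral gap of a random Lindbladian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large $N$ limit of the spectral gap of a Lindblad generator with an $N\times N$ Wigner Hamiltonian and $m$ complex Ginibre jump operators, for every $m\geq 1$ and every dissipation strength. The limit is the root of an explicit equation. It is always strictly smaller than the value predicted in the physics literature, which is twice the resonance gap of the effective non-Hermitian Hamiltonian. We also exclude midgap eigenvalues, and prove the weak and strong dissipation asymptotics conjectured by Can.
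\end{abstract}

\maketitle

\section*{Introduction}

Random Lindblad generators are the basic model of generic Markovian dynamics in an open quantum system; a recent survey is \cite{SRD}. The spectral gap of such a generator is the rate at which the system ultimately forgets its initial state. It has been studied since the first papers on the subject \cite{Can,COOG,Denisov,SRP}, with two questions in mind. What is the gap in large dimension, when the Hamiltonian and the dissipation have comparable strength? Is it set by the edge of a cloud of eigenvalues, or by an isolated \emph{midgap} eigenvalue, as observed in \cite{COOG} for Hermitian jump operators? We answer both questions for the ensemble introduced by Can \cite{Can}. \medskip

We fix an integer $m\geq1$ and a real number $\ga>0$. The jump operators $L_1,\dots,L_m$ are independent $N\times N$ matrices with i.i.d. centered complex Gaussian entries of variance $1/N$. The Hamiltonian $H=H_N$ is any deterministic Hermitian matrix such that $\|H\|\to2$ and whose empirical spectral distribution converges to the semicircle law on $[-2,2]$. By conditioning, this covers GUE, GOE and Wigner matrices with finite fourth moment, drawn independently of the $L_a$. The Lindbladian acts on $X\in M_N(\C)$ by
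\begin{equation}\label{def_L}
\cL X:=-i[H,X]+\ga\sum_{a=1}^m\big(2L_aXL_a^*-L_a^*L_aX-XL_a^*L_a\big).
\end{equation}
Since $\Tr \cL X=0$ for all $X$, it has the eigenvalue $0$. Its gap is
$$
\Delta_N:=\min\{-\Re\la\ :\ \la\in\mathrm{Sp}(\cL),\ \la\neq0\}.
$$
With $W:=\sum_aL_a^*L_a$ and $K:=-iH-\ga W$, we have $\cL X=KX+XK^*+2\ga\sum_aL_aXL_a^*$. The first two terms generate the \emph{no-jump evolution}, and the last one is called the \emph{recycling term}. \medskip

The limiting spectrum of the effective Hamiltonian $iK=H-i\ga W$ lies at a distance $\delta>0$ from the real axis. This resonance gap, given in \eqref{def_delta} below, was found by Haake, Izrailev, Lehmann, Saher and Sommers \cite{Haake}. Can showed that the recycling term does not affect the form factor $N^{-2}\,\E\Tr e^{t\cL}$ at leading order, and obtained a bound on the latter that decays at rate $2\delta$ \cite[Proposition 4]{Can}. Identifying the gap with the decay rate of the form factor, he was led to $2\delta$ as the value of the gap, or at least as a lower bound; see also \cite[Chapter 5]{Sa}. For $m=1$ he conjectured that the gap scales like $2\ga$ for small $\ga$ and like $2^{1/3}\ga^{-1/3}$ for large $\ga$, and he gave analogous predictions for $m\geq2$. His method leaves open the existence of midgap eigenvalues. None were seen in the simulations of S\'a, Ribeiro and Prosen \cite{SRP}, who use traceless jump operators.

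For a large number of jump operators, the boundary of the spectrum was computed in \cite{Denisov} when $H=0$, and recently in \cite{HTDZ} when $H\neq0$. Both works first replace the recycling term by an independent Ginibre matrix of size $N^2$. Rigorous gap estimates are known for random quantum channels \cite{GJN,Hastings}, but we know of no proof that the gap of \eqref{def_L} converges. \medskip

Our main result, Theorem \ref{thm:gap}, is that $\Delta_N$ converges in probability to the unique $\Delta\in(0,2\delta)$ such that
\begin{equation}\label{gap_equation}
\frac{m\ga^2}{\pi^2}\iint_{\mathbb{R}^2}\left|\frac{uv}{(1-uv)(1+\ga u)(1+\ga v)-m\ga^2uv}\right|^2dE\,dE'=1 .
\end{equation}
Here $u=G(iE-\Delta/2)$, $v=G(iE'-\Delta/2)$, and $G(\om)$ is the solution of
$$
\frac1G-G-\frac{m\ga}{1+\ga G}=\om
$$
that is holomorphic for $\Re\om>-\delta$ and vanishes at infinity. In particular, the prediction $2\delta$ is too large for every $m$ and every $\ga$. The conjectured asymptotics are nevertheless correct, constants included, because $\Delta/2\delta\to1$ both as $\ga\to0$ and as $\ga\to\infty$ (Propositions \ref{prop:weak} and \ref{prop:strong}). \medskip

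Section \ref{sec:nojump} deals with the no-jump evolution. We show that its survival probability decays at rate at least $2\delta$ at every instant, and we introduce the function $F$ behind \eqref{gap_equation}. The conditional expectation of $\cL$ given $W$ is a rank-one perturbation of the no-jump generator, and the decay estimate implies that its only outlier to the right of $-2\delta$ is the eigenvalue $0$. \medskip

Section \ref{sec:spectrum} restores the remaining randomness by means of a trace expansion (Theorem \ref{thm:traces}). We prove that $\cL$ has no non-zero eigenvalue in the region $\{F<1\}$ (Theorem \ref{thm:outside}), and that it has eigenvalues near every point of the curve that bounds this region (Theorem \ref{thm:boundary}). The second statement requires no estimate on small singular values. \medskip

We do not determine the density of eigenvalues inside this curve, nor the fluctuations of $\Delta_N$. Hermitian jump operators are also outside the scope of the method, which uses the invariance of the $L_a$ under multiplication by unitary matrices.

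\subsection*{Notations and conventions}

An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $N\to\infty$. Constants $c,C>0$ never depend on $N$. We write $\tr=N^{-1}\Tr$ on $M_N(\C)$, and $\DD(z,r)$ for the open disk. Scalar products are linear in the second argument.

We will use the rational functions
$$
Z(u):=\frac1u-u-\frac{m\ga}{1+\ga u},\quad
\Gamma(u,v):=\frac{2m\ga}{(1+\ga u)(1+\ga v)},\quad
D(u,v):=\frac1{uv}-1-\frac\ga2\,\Gamma(u,v),
$$
which satisfy
\begin{equation}\label{identities}
(u+v)D(u,v)=Z(u)+Z(v)+\Gamma(u,v),\qquad Z'(u)=-2-D(u,u).
\end{equation}
We define $u_0\in(0,1)$ and $\delta>0$ by
\begin{equation}\label{def_delta}
u_0^2+m\Big(\frac{\ga u_0}{1+\ga u_0}\Big)^2=1,\qquad \delta:=\frac{m\ga}{(1+\ga u_0)^2}.
\end{equation}
The left side of the first equation is increasing in $u_0$. Hence, for $u>0$, we have $D(u,u)>0$ exactly when $u<u_0$. By \eqref{identities}, $Z$ decreases on $(0,u_0]$, with $Z(u_0)=-\delta$ and $Z'(u_0)=-2$. Finally, we set
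$$
\sU:=\{z\in\C\ :\ \Re z>-2\delta\}.
$$

\section{First properties of the no-jump evolution}\label{sec:nojump}

Consider a $C^*$-algebra with a faithful trace $\tau$, generated by a standard semicircular element $\fh$ and standard circular elements $\mathsf c_1,\dots,\mathsf c_m$, all free. We put
$$
\fw:=\sum_a\mathsf c_a^*\mathsf c_a,\qquad \fk:=-i\fh-\ga\fw .
$$
The element $\fw$ has the Marchenko--Pastur law
\begin{equation}\label{MP}
d\mu(\la)=\frac{\sqrt{(\la_+-\la)(\la-\la_-)}}{2\pi\la}\,d\la\quad\text{on }[\la_-,\la_+],\qquad \la_\pm=(\sqrt m\pm1)^2 .
\end{equation}
By the strong convergence theorem of Male \cite{Male}, almost surely, for every non-commutative polynomial $p$,
\begin{equation}\label{strong}
\tr p(H,W)\to\tau(p(\fh,\fw)),\qquad \|p(H,W)\|\to\|p(\fh,\fw)\| .
\end{equation}

\subsection{Survival probability and resolvent}

\begin{definition}
For $s,t\geq0$, the survival probability and the jump kernel are
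$$
S(t):=\tau\big(e^{t\fk^*}e^{t\fk}\big),\qquad \kappa(s,t):=2\ga\,\tau\big(e^{s\fk^*}\fw\, e^{t\fk}\big).
$$
\end{definition}

Since $\fk+\fk^*=-2\ga\fw$ and $\fw\geq0$, we have
\begin{equation}\label{CS}
\kappa(t,t)=-S'(t)\leq 2\ga\la_+S(t),\qquad |\kappa(s,t)|^2\leq\kappa(s,s)\,\kappa(t,t).
\end{equation}

\begin{proposition}\label{prop:decay}
The function $e^{2\delta t}S(t)$ is non-increasing, and $\|e^{t\fk}\|\leq C(1+t)^{3/2}e^{-\delta t}$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Traces can be computed in any model of $(\fh,\fw)$. We use the full Fock space over $\C^2$, with vacuum $\Omega$ and creation operators $\ell_1,\ell_2$. The operators
$$
\fh=\ell_1+\ell_1^*,\qquad \fw=(\sqrt m+\ell_2)(\sqrt m+\ell_2^*)
$$
are free in the vacuum state and have the required laws. As in Haagerup's derivation of the $R$-transform \cite{Haagerup}, the resolvent can be applied to $\Omega$ explicitly. For small $u\neq0$, let
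$$
\alpha:=-iu,\qquad \beta:=-\frac{\sqrt m\,\ga u}{1+\ga u},\qquad \xi_u:=u\sum_{n\geq0}(\alpha\ell_1+\beta\ell_2)^n\Omega .
$$
Then $\ell_1^*\xi_u=\alpha\xi_u$ and $\ell_2^*\xi_u=\beta\xi_u$. As $\sqrt m+\beta=\sqrt m/(1+\ga u)$, we find
\begin{equation}\label{resolvent_vector}
(Z(u)-\fk)\xi_u=u^{-1}(1-\alpha\ell_1-\beta\ell_2)\xi_u=\Omega .
\end{equation}
The values $Z(u)$ cover a neighborhood of infinity, so the closed span $\sP$ of the vectors $\xi_u$ is also the closed span of $\{\fk^j\Omega:j\geq0\}$.

The operators $P:=1+i\ga\ell_1^*$ and $R:=1+\ell_2^*/\sqrt m$ multiply $\xi_u$ by $1+\ga u$ and $(1+\ga u)^{-1}$ respectively. They therefore preserve $\sP$ and are inverse to each other there. We restrict them to $\sP$ and put $r:=\|P\|$. Since $\ell_1\ell_1^*+\ell_2\ell_2^*\leq1$,
$$
\ga^{-2}\|(P-1)f\|^2+m\|(R-1)f\|^2\leq\|f\|^2,\qquad f\in\sP .
$$
From $P-1=-P(R-1)$ we get $\|(P-1)f\|\leq r\|(R-1)f\|$, and hence
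$$
(\ga^{-2}+mr^{-2})\,\|P-1\|^2\leq1 .
$$
If $r=1+\ga u$ with $u>0$, then $\|P-1\|\geq\ga u$, and comparison with \eqref{def_delta} gives $u\leq u_0$. In all cases $r\leq1+\ga u_0$, so that
\begin{equation}\label{numerical_range}
\ga\langle f,\fw f\rangle=m\ga\|Rf\|^2\geq\delta\|f\|^2,\qquad f\in\sP .
\end{equation}
For $f=e^{t\fk}\Omega$ this reads $S'(t)\leq-2\delta S(t)$, which is the first claim.

For the second claim we use Bo\.zejko's inequality \cite[Theorem 5.3.4]{BS}: an element $x$ of the $j$-th chaos of a free semicircular family satisfies $\|x\|\leq(j+1)\tau(x^*x)^{1/2}$. A polynomial $x$ of degree $d$ in this family thus satisfies $\|x\|\leq(d+1)^{3/2}\tau(x^*x)^{1/2}$. Take $x=\sum_{j\leq n}(t\fk)^j/j!$ with $n=\lceil C(1+t)\rceil$, where $C$ is so large that $\|e^{t\fk}-x\|\leq2^{-n}e^{2t\|\fk\|}\leq e^{-\delta t}$. Then $x$ has degree at most $2n$ and $\tau(x^*x)^{1/2}\leq2e^{-\delta t}$, and the claim follows.
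\end{proof}

In particular, $G(\om):=\tau((\om-\fk)^{-1})$ is holomorphic for $\Re\om>-\delta$.

\begin{proposition}\label{prop:resolvent}
Let $\Re\om,\Re\om'>-\delta$, and put $u=G(\om)$, $v=G(\om')$. Then $Z(u)=\om$, $|u|<1$, $\Re u>0$, $G(\bar\om)=\bar u$, and
\begin{equation}\label{laplace}
\int_0^\infty\!\!\int_0^\infty e^{-\om t-\om's}\kappa(s,t)\,ds\,dt=\frac{\Gamma(u,v)}{D(u,v)} .
\end{equation}
Moreover, $G$ extends holomorphically to a neighborhood of $-\delta$, with $G(-\delta)=u_0$.
\end{proposition}

\begin{proof}
Let $\xi(\om):=\int_0^\infty e^{-\om t}e^{t\fk}\Omega\,dt$, so that $(\om-\fk)\xi(\om)=\Omega$ and $\langle\Omega,\xi(\om)\rangle=u$. For large $\Re\om$, \eqref{resolvent_vector} shows that $Z(u)=\om$ and $\xi(\om)=\xi_u$. The relations
$$
(1-u^2-\om u)(1+\ga u)=m\ga u,\qquad G(\bar\om)=\bar u,\qquad \ell_1^*\xi(\om)=\alpha\xi(\om),\qquad \ell_2^*\xi(\om)=\beta\xi(\om)
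$$
extend to $\Re\om>-\delta$ by analyticity; note that the first one excludes $u=0$ and $u=-1/\ga$.

Write $\xi=\xi(\om)$ and $\xi'=\xi(\bar\om')$. As $1-\ell_1\ell_1^*-\ell_2\ell_2^*$ is the projection on $\Omega$,
$$
\langle\xi',\xi\rangle=uv+uv\Big(1+\frac\ga2\Gamma(u,v)\Big)\langle\xi',\xi\rangle,\qquad\text{that is,}\qquad D(u,v)\,\langle\xi',\xi\rangle=1 .
$$
The left side of \eqref{laplace} equals $2m\ga\langle R\xi',R\xi\rangle=\Gamma(u,v)\langle\xi',\xi\rangle$, which proves \eqref{laplace}. The choice $\om'=\bar\om$ gives $D(u,\bar u)>0$, hence $|u|<1$. By \eqref{numerical_range},
$$
\Re u=\Re\langle\xi,(\om-\fk)\xi\rangle\geq(\Re\om+\delta)\|\xi\|^2>0 .
$$
For real $\om$, these facts show that $u\in(0,u_0)$. On $(-\delta,\infty)$, the function $G$ is therefore the inverse of $Z|_{(0,u_0)}$, and the last claim follows from $Z'(u_0)\neq0$.
\end{proof}

The proof also shows that $\|\xi(\om)\|\to\infty$ as $\om\downarrow-\delta$. Thus $-\delta$ belongs to the spectrum of $\fk$, and $\delta$ is exactly the resonance gap.

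\subsection{The equation for the gap}

\begin{definition}
For $z\in\sU$, we set
\begin{equation}\label{def_F}
F(z):=\frac1m\int_0^\infty\!\!\int_0^\infty e^{-zt-\bar zs}\,|\kappa(s,t)|^2\,ds\,dt,\qquad \sV:=\{z\in\sU\ :\ F(z)<1\}.
\end{equation}
\end{definition}

The integral converges by \eqref{CS} and Proposition \ref{prop:decay}. The function $F$ is real and continuous, it is strictly decreasing on $(-2\delta,\infty)$, and $F(z)\leq F(\Re z)$. For real $x$, Plancherel's theorem and \eqref{laplace} give
\begin{equation}\label{plancherel}
F(x)=\frac1{4\pi^2m}\iint_{\mathbb{R}^2}\Big|\frac{\Gamma(u,v)}{D(u,v)}\Big|^2dE\,dE',\qquad u=G\Big(\frac x2+iE\Big),\quad v=G\Big(\frac x2+iE'\Big).
\end{equation}
Equation \eqref{gap_equation} is therefore the equation $F(-\Delta)=1$.

\begin{proposition}\label{prop:root}
We have $F(0)<1$, and $F(x)\to\infty$ as $x\downarrow-2\delta$. Consequently, there is a unique $\Delta\in(0,2\delta)$ such that $F(-\Delta)=1$.
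\end{proposition}

\begin{proof}
By \eqref{CS}, $mF(0)\leq(\int_0^\infty-S'(t)\,dt)^2=1$. In case of equality, $\fw^{1/2}e^{t\fk}\Omega$ would be proportional to $\fw^{1/2}\Omega$ for all $t$. Since $\fw^{1/2}$ is injective on $\sP$ by \eqref{numerical_range}, $\Omega$ would be an eigenvector of $\fk$, which it is not.

As $x\downarrow-2\delta$, for small $(E,E')$, the pair $(u,v)$ in \eqref{plancherel} converges to a point at distance $O(|E|+|E'|)$ from $(u_0,u_0)$. Now $D(u_0,u_0)=0$ and $\Gamma(u_0,u_0)=2\delta$. The lower limit of the integrand is thus at least $c(|E|+|E'|)^{-2}$. This is not integrable at the origin, and Fatou's lemma concludes.
\end{proof}

\subsection{The averaged Lindbladian}

We call a linear map on $M_N(\C)$ a \emph{superoperator}, and write $\Ad(A)$ for $X\mapsto AXA^*$. The trace and the Hilbert--Schmidt norm of a superoperator $Y$ are those of an operator in dimension $N^2$. We use the two norms
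$$
\|Y\|_2:=\frac1N\|Y\|_{\HS},\qquad \|Y\|_\wedge:=\inf\Big\{\sum_i\|A_i\|\|B_i\|\ :\ YX=\sum_iA_iXB_i^*\ \text{ for all }X\Big\}.
$$
The second one is submultiplicative and dominates the operator norm, which dominates $\|Y\|_2$.

Stack the $L_a$ into an $mN\times N$ matrix. Its polar decomposition gives $L_a=V_aW^{1/2}$, where $V_1,\dots,V_m$ are the blocks of a Haar isometry $V:\C^N\to\C^{mN}$ independent of $W$. The random channel $\sum_a\Ad(V_a)$ has expectation $\Pi:X\mapsto(\tr X)I$. We define
$$
\Psi:=\sum_a\Ad(V_a)-\Pi,\qquad \cJ:=2\ga\Ad(W^{1/2}),\qquad \cK X:=KX+XK^*,
$$
so that
\begin{equation}\label{splitting}
\cL=\cM+\Psi\cJ,\qquad \cM:=\cK+\Pi\cJ=\E(\cL\mid W).
\end{equation}
From now on we fix a sequence of matrices $W$ for which \eqref{strong} holds, and $\PP,\E$ refer to $V$. By dominated convergence, a statement that holds a.a.s. for each such sequence also holds a.a.s. in the original model.

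\begin{proposition}\label{prop:rank_one}
In any compact subset of $\sU$, for $N$ large enough, $\cM$ has no eigenvalue other than $0$, which is simple. On any compact subset of $\sU\setminus\{0\}$, the quantities
$$
Y(z):=\cJ(z-\cM)^{-1},\qquad F_N(z):=\frac1m\|Y(z)\|_2^2
$$
satisfy $\|Y(z)\|_\wedge\leq C$ for $N$ large enough, and $F_N\to F$ uniformly.
\end{proposition}

\begin{proof}
Let $0<\delta'<\delta$. By Proposition \ref{prop:decay}, $\|e^{t_0\fk}\|<e^{-\delta't_0}$ for some $t_0$. By \eqref{strong}, the same holds for $K$ when $N$ is large. As $e^{tK}$ is a contraction semigroup, we obtain $\|e^{tK}\|\leq Ce^{-\delta't}$ for all $t\geq0$. For $\Re z>-2\delta'$, the operator $z-\cK$ is therefore invertible, and
$$
Y_0(z):=\cJ(z-\cK)^{-1}=2\ga\int_0^\infty e^{-zt}\Ad\big(W^{1/2}e^{tK}\big)\,dt
$$
is locally bounded in the norm $\|\cdot\|_\wedge$, uniformly in $N$.

Define $S_N$ and $\kappa_N$ like $S$ and $\kappa$, with $(K,W,\tr)$ in place of $(\fk,\fw,\tau)$. They converge pointwise to $S$ and $\kappa$. The Hilbert--Schmidt product of $\Ad(A)$ and $\Ad(B)$ is $|\Tr A^*B|^2$, so $m^{-1}\|Y_0(z)\|_2^2$ is given by \eqref{def_F} with $\kappa_N$ in place of $\kappa$. By dominated convergence it tends to $F(z)$, locally uniformly. Likewise, the Laplace transforms satisfy $\widehat S_N\to\widehat S$ locally uniformly.

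The operator $\Pi Y_0(z)$ has rank one, and its trace is $\int_0^\infty e^{-zt}\kappa_N(t,t)\,dt=1-z\widehat S_N(z)$. Since $z-\cM=(1-\Pi Y_0(z))(z-\cK)$,
\begin{equation}\label{secular}
\det(z-\cM)=z\,\widehat S_N(z)\det(z-\cK).
\end{equation}
The first claim will follow if $\widehat S$ has no zero in $\sU$. The function $f(t):=e^{2\delta t}S(t)$ is non-negative and non-increasing with $f(0)=1$, so $\int_0^\infty|f'|\leq1$. For $\Re z>-2\delta$ we then have
$$
|(z+2\delta)\widehat S(z)-1|=\Big|\int_0^\infty e^{-(z+2\delta)t}f'(t)\,dt\Big|<1,
$$
as required.

Inverting $1-\Pi Y_0$ gives
$$
Y(z)=Y_0(z)+\frac{Y_0(z)\,\Pi\,Y_0(z)}{z\widehat S_N(z)} .
$$
The $N^2$ Weyl (clock and shift) matrices $U$ are unitary and form an orthonormal basis of $(M_N(\C),\tr)$, so that $\Pi=N^{-2}\sum_U\Ad(U)$. Thus $\|\Pi\|_\wedge\leq1$, whereas $\|\Pi\|_2=1/N$. The correction $Y-Y_0$ is therefore bounded in $\|\cdot\|_\wedge$ and is $O(1/N)$ in $\|\cdot\|_2$.
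\end{proof}

\section{Location of the spectrum via a trace expansion}\label{sec:spectrum}

By \eqref{splitting}, we have
\begin{equation}\label{factorization}
z-\cL=(1-\Psi Y(z))(z-\cM),
\end{equation}
where $Y(z)$ is deterministic. We will see that the powers of $\Psi Y$ are governed by $\|Y\|_2/\sqrt m$, in analogy with the Haagerup--Larsen formula for the spectral radius of an $R$-diagonal element \cite{HL}. \medskip

To a superoperator $Y:X\mapsto\sum_iA_iXB_i^*$ we attach the operator $\widetilde Y:=\sum_i|A_i\rangle\langle B_i|$ on the Hilbert space $(M_N(\C),\tr)$, and the operator
$$
y:=m^{-1}I_m\otimes\widetilde Y\qquad\text{on}\qquad \mathscr H:=\C^m\otimes(M_N(\C),\tr).
$$
Both depend linearly on $Y$, and $\|\widetilde Y\|_{\HS}=\|Y\|_2=\sqrt m\,\|y\|_{\HS}$. Let $\Sigma$ be the cyclic shift of the factors of $\mathscr H^{\otimes k}$. Let $\zeta_k\in\mathscr H^{\otimes k}$, $k\geq1$, be independent circularly symmetric complex Gaussian vectors with covariance $\sum_{j=0}^{k-1}\Sigma^j$; in particular $\Sigma\zeta_k=\zeta_k$. We compare the random variables
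\begin{align*}
T(Y_1,\dots,Y_k)&:=\Tr(\Psi Y_1\cdots\Psi Y_k),\\
Q(Y_1,\dots,Y_k)&:=\langle\zeta_k,(y_1\otimes\dots\otimes y_k)\zeta_k\rangle-\prod_{j=1}^k\Tr y_j .
\end{align*}
For both of them, complex conjugation amounts to exchanging the $A_i$ and the $B_i$ in every argument, which preserves the two norms. The next theorem thus covers all mixed moments.

\begin{theorem}[Trace expansion]\label{thm:traces}
Let $Y_1,\dots,Y_n$ be deterministic superoperators with $\|Y_j\|_2\leq\sqrt m$ and $\|Y_j\|_\wedge\leq\Lambda\sqrt m$, where $\Lambda\geq1$ and $n^2\Lambda^2\leq\sqrt N/2$. Let $\theta$ be a permutation of $\{1,\dots,n\}$ with $q$ cycles. For each cycle $\mathfrak c=(j,\theta j,\dots)$, put $T_{\mathfrak c}:=T(Y_j,Y_{\theta j},\dots)$ and $Q_{\mathfrak c}:=Q(Y_j,Y_{\theta j},\dots)$. Then
$$
\Big|\E\prod_{\mathfrak c}T_{\mathfrak c}\Big|\leq4n^q,\qquad
\Big|\E\prod_{\mathfrak c}T_{\mathfrak c}-\E\prod_{\mathfrak c}Q_{\mathfrak c}\Big|\leq\frac{6\Lambda^2n^{q+2}}{\sqrt N}.
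$$
\end{theorem}

A Weingarten calculus for centered products was developed by Bordenave and Collins \cite{BC}. We derive the version that we need from the expansion of Matsumoto and Novak \cite{MN}.

\begin{proof}
Let $M=mN$, and write $\#\sigma$ for the number of cycles of a permutation $\sigma$. A \emph{monotone word} of length $p$ is a sequence of transpositions $(s_1\,t_1),\dots,(s_p\,t_p)$ with $s_i<t_i$ and $t_1\leq\dots\leq t_p$. For $n\leq M$, the Weingarten formula reads
$$
\E\prod_{j=1}^nV_{r_jl_j}\overline{V_{r'_jl'_j}}=\sum_{\sigma,\pi\in S_n}\Wg(\sigma^{-1}\pi)\prod_j\mathbf 1\big(r_j=r'_{\sigma j},\ l_j=l'_{\pi j}\big),
$$
and by \cite{MN}, $\Wg(\nu)$ is the absolutely convergent sum of $(-1)^pM^{-n-p}$ over all monotone words with product $\nu$, where $p$ is the length of the word.

Now center each factor $V_{r_jl_j}\overline{V_{r'_jl'_j}}$ by subtracting $M^{-1}\mathbf 1(r_j=r'_j,\,l_j=l'_j)$, and expand the product. Choosing the subtracted term for the indices in a set $I$ gives $(-1)^{|I|}$ times the same sum, restricted to permutations $\sigma,\pi$ that fix $I$ pointwise and to words that avoid $I$. By inclusion--exclusion, centering has the effect of keeping only the \emph{admissible} words: those in which every common fixed point of $\sigma$ and $\pi$ appears. A point fixed by exactly one of $\sigma,\pi$ is moved by $\sigma^{-1}\pi$, so it appears in the word as well. For an admissible word of length $p$, we thus have
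\begin{equation}\label{few_fixed}
|\Fix\sigma\cup\Fix\pi|\leq2p .
\end{equation}

Suppose first that $Y_jX=A_jXB_j^*$. Index the rows of $V$ by pairs $(a,i)$, and denote centering by brackets. Then
$$
\prod_{\mathfrak c}T_{\mathfrak c}=\sum_{a,i,l,i',l'}\ \prod_{j=1}^n\Big[V_{(a_j,i_j),l_j}\overline{V_{(a_j,i'_j),l'_j}}\Big]\,(A_j)_{l_j,i_{\theta j}}\,(B_j^*)_{i'_{\theta j},l'_j}.
$$
Given $\sigma$ and $\pi$, the sum over $a$ yields $m^{\#\sigma}$. In the other sums, $A_j$ is followed by $B^*_{\theta^{-1}\sigma\theta j}$, and $B_j^*$ is followed by $A_{\pi^{-1}j}$. With $\phi:=\pi^{-1}\theta^{-1}\sigma\theta$, we obtain
\begin{equation}\label{expansion}
\E\prod_{\mathfrak c}T_{\mathfrak c}=\sum_{\sigma,\pi}\ \sum_{\substack{\text{admissible words}\\ \text{with product }\sigma^{-1}\pi}}(-1)^pM^{-n-p}\,m^{\#\sigma}N^{\#\phi}\,\mathcal C(\sigma,\pi),
\end{equation}
where $\mathcal C(\sigma,\pi)$ is the product, over the cycles $(j,\phi j,\dots)$ of $\phi$, of the normalized traces
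$$
\tr\big(A_jB^*_{\pi\phi j}A_{\phi j}B^*_{\pi\phi^2j}\cdots\big).
$$
Formula \eqref{expansion} holds for general $Y_j$ once $\mathcal C$ is extended by multilinearity. \medskip

We next bound a single term of \eqref{expansion}. Let $b:=|\supp\phi|$ be the number of points moved by $\phi$, and let
$$
J:=\supp\phi\ \cup\ \pi(\supp\phi)\ \cup\ \Fix\pi,\qquad |J|\leq2b+2p .
$$
Decompose $Y_j$ into terms $X\mapsto A_jXB_j^*$ only for $j\in J$. The non-trivial cycles of $\phi$ involve only these matrices, and we bound their traces by products of operator norms. A fixed point $j$ of $\phi$ contributes the scalar product $\langle B_{\pi j},A_j\rangle$. These scalar products assemble along the cycles of $\pi$ into two kinds of factors. The first kind are open chains $\langle B_{j'},\widetilde Y\cdots\widetilde YA_j\rangle$, with $j,j'\in J$ and intermediate indices outside $J$. The second kind are closed loops $\Tr(\widetilde Y\cdots\widetilde Y)$ along the cycles of $\pi$ that avoid $J$. Each loop has length at least two, because $\Fix\pi\subset J$. In both cases, every $\widetilde Y$ can be bounded by its Hilbert--Schmidt norm. Therefore
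$$
|\mathcal C(\sigma,\pi)|\leq\prod_{j\in J}\|Y_j\|_\wedge\prod_{j\notin J}\|Y_j\|_2\leq m^{n/2}\Lambda^{2b+2p}.
$$
Moreover $\#\phi\leq n-b/2$, and $\#\sigma\leq n/2+p$ by \eqref{few_fixed}. The term is thus at most $\Lambda^{2b+2p}N^{-p-b/2}$ in modulus. \medskip

We now count the terms with given $(p,b)$. There are at most $n^{2p}$ choices for the word and $n^b$ choices for $\phi$. If $\nu$ is the product of the word, then $\pi=\sigma\nu$ and $\sigma^{-1}\theta^{-1}\sigma=\nu\phi\theta^{-1}$. This confines $\sigma$ to one coset of the centralizer of $\theta$. The centralizer has at most $n^q$ elements, since each of them is determined by the image of one point in every cycle of $\theta$. With $x:=n^2\Lambda^2/\sqrt N\leq1/2$, the terms with given $(p,b)$ contribute at most $n^qx^{p+b}$. The whole sum is then at most $4n^q$, and the part with $(p,b)\neq(0,0)$ is at most $6xn^q$. \medskip

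The terms with $p=b=0$ are those where $\pi=\sigma$ commutes with $\theta$ and has no fixed point. Their sum is
\begin{equation}\label{main_term}
\sum_{\substack{\sigma\theta=\theta\sigma\\ \Fix\sigma=\emptyset}}\ \prod_{(j,\sigma j,\dots)}\Tr(\cdots y_{\sigma j}\,y_j),
\end{equation}
the product being over the cycles of $\sigma$. On the other hand, apply Wick's formula to the product of the quadratic forms that appear in the $Q_{\mathfrak c}$. A term of this formula consists of a length-preserving permutation of the cycles of $\theta$ and a rotation of each cycle. This is the same as a permutation $\sigma$ commuting with $\theta$, and its weight is the product in \eqref{main_term}. Subtracting $\prod_{j\in\mathfrak c}\Tr y_j$ from each quadratic form removes, by inclusion--exclusion, those $\sigma$ that are the identity on some cycle of $\theta$. Among permutations commuting with $\theta$, these are exactly the ones with a fixed point. Hence \eqref{main_term} equals $\E\prod_{\mathfrak c}Q_{\mathfrak c}$.
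\end{proof}

By Proposition \ref{prop:rank_one} and Cauchy's formula, the derivatives $Y'(z)$ and $Y''(z)$ are also bounded in $\|\cdot\|_\wedge$ on compact subsets of $\sU\setminus\{0\}$.

\begin{corollary}\label{cor:powers}
Let $z$ range over a compact subset of $\sU\setminus\{0\}$, and let $N$ be large enough. If $\rho\in[1/2,1]$, $F_N(z)\leq\rho^2$ and $1\leq k\leq N^{1/5}$, then
\begin{align}
\E\,\|(\Psi Y(z))^k\|_{\HS}^2&\leq16k^2N^2\rho^{2k},\label{HS_bound}\\
\E\,\big|\Tr\big(\Psi Y'(z)(\Psi Y(z))^{k-1}\big)\big|^2&\leq Ck^2\rho^{2k}.\label{trace_bound}
\end{align}
\end{corollary}

\begin{proof}
For \eqref{trace_bound}, apply Theorem \ref{thm:traces} to $Y/\rho$ and $Y'/C$, with $n=2k$ and $q=2$. For \eqref{HS_bound}, consider the $N^4$ superoperators $\mathcal W:X\mapsto U_1XU_2^*$, where $U_1,U_2$ are Weyl matrices. They form an orthogonal basis, and $\|\mathcal W\|_{\HS}=N$, so that
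$$
\|(\Psi Y)^k\|_{\HS}^2=N^{-2}\sum_{\mathcal W}|T(Y,\dots,Y,Y\mathcal W)|^2 .
$$
The two norms of $Y\mathcal W$ are those of $Y$. Each summand therefore has expectation at most $16k^2\rho^{2k}$.
\end{proof}

To make such estimates uniform in $z$, we use the mean value inequality: if a scalar or matrix valued function $f$ is holomorphic on the $r$-neighborhood $\sA^r$ of a set $\sA$, then
\begin{equation}\label{mean_value}
\sup_{\sA}\|f\|^2\leq\frac1{\pi r^2}\int_{\sA^r}\|f(z)\|^2\,d^2z .
\end{equation}
The next proof combines the scalar equation \eqref{secular} with Rouch\'e's theorem. This is a standard way to count the outliers of a rank-one perturbation; see for instance \cite[Section 2]{DE}.

\begin{theorem}[Absence of midgap eigenvalues]\label{thm:outside}
Let $\sC$ be a compact subset of $\sV$. Then a.a.s. $0$ is an algebraically simple eigenvalue of $\cL$, and $\cL$ has no other eigenvalue in $\sC$.
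\end{theorem}

\begin{proof}
Since $F(0)<1$, the closure of some disk $\DD=\DD(0,r_0)$ lies in $\sV$. The set $\sA:=(\sC\setminus\DD)\cup\partial\DD$ is compact in $\sV\setminus\{0\}$. By Proposition \ref{prop:rank_one}, there are $r>0$ and $\rho\in[1/2,1)$ such that $F_N\leq\rho^2$ on $\sA^r$ for large $N$. With $k=\lceil(\log N)^2\rceil$, inequalities \eqref{HS_bound} and \eqref{mean_value} give
$$
\E\sup_{\sA}\|(\Psi Y)^k\|_{\HS}^2\leq Ck^2N^2\rho^{2k}\to0 .
$$
So a.a.s. the spectral radius of $\Psi Y(z)$ is less than $1$ for all $z\in\sA$. On this event,
$$
\det(z-\cM-s\Psi\cJ)=\det(1-s\Psi Y(z))\det(z-\cM)\neq0,\qquad z\in\sA,\quad s\in[0,1].
$$
By Rouch\'e's theorem, the number of zeros in $\DD$ is locally constant in $s$. It equals $1$ for $s=0$ by Proposition \ref{prop:rank_one}, and hence also for $s=1$. That zero is the eigenvalue $0$ of $\cL$.
\end{proof}

For the converse, we expand $\log\det(1-\Psi Y(z))$ in traces and compare it with a Gaussian model, as Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} do for matrices with independent entries. The model blows up at the boundary of $\sV$, and this is incompatible with a zero-free continuation of the determinant across the boundary.

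\begin{theorem}[Eigenvalues at the boundary]\label{thm:boundary}
Let $z_0\in\sU\cap\partial\sV$ and $r>0$. Then a.a.s. $\cL$ has an eigenvalue in $\DD(z_0,r)$.
\end{theorem}

\begin{proof}
We have $F(z_0)=1$, so $z_0\neq0$, and we may assume that the closure of $\DD(z_0,r)$ lies in $\sU\setminus\{0\}$. Let $y(z)$ be the operator attached to $Y(z)$. It is holomorphic in $z$, and $F_N=\|y\|_{\HS}^2$. Hence $F_N$ and its limit $F$ are subharmonic on this disk. \medskip

\emph{Choice of a test point.} Fix $z_1\in\DD(z_0,r/10)$ with $F(z_1)<1$. Then $F$ is not constant on $\DD(z_0,r/10)$, so it exceeds $1$ somewhere in this disk by the maximum principle. For large $N$, the distance $d=d_N$ from $z_1$ to $\{F_N\geq1\}$ therefore satisfies $c\leq d\leq r/5$. In particular $\DD(z_1,2d)\subset\DD(z_0,r/2)$. Let $\DD_\eps$ be the closed disk with center $z_1$ and radius $(1-\eps)d$. We have $F_N\leq1$ on $\DD_0$, and $F_N\leq1-c$ on a fixed disk around $z_1$. The maximum of $F_N$ on a circle centered at $z_1$ is convex in the logarithm of the radius, whence
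\begin{equation}\label{hopf}
F_N\leq1-c\eps\quad\text{on }\DD_\eps,\qquad 0\leq\eps\leq1/2 .
\end{equation}
Pick $z_2\in\partial\DD_0$ with $F_N(z_2)=1$, and set
$$
\eta:=(\log N)^{-10},\qquad n_0:=\lceil(\log N)^{12}\rceil,\qquad z_*:=z_1+(1-\eta)(z_2-z_1)\in\DD_\eta .
$$
By \eqref{hopf}, $\|y(z_2)-y(z_*)\|_{\HS}\geq c\eta$. As $y'$ and $y''$ are bounded in Hilbert--Schmidt norm, Taylor's formula gives
\begin{equation}\label{test_point}
1-C\eta\leq F_N(z_*)\leq1,\qquad \|y'(z_*)\|_{\HS}\geq c .
\end{equation}
We consider the two functions
$$
g(z):=\Tr(z-\cL)^{-1}-\Tr(z-\cM)^{-1},\qquad
\Xi(z):=\sum_{k=1}^{n_0}\Tr\big(\Psi Y'(z)(\Psi Y(z))^{k-1}\big).
$$
By \eqref{factorization}, $g$ is the logarithmic derivative of $\det(1-\Psi Y)$, while $\Xi$ is the derivative of $\sum_{k\leq n_0}\Tr(\Psi Y)^k/k$. \medskip

\emph{Truncation.} Applying \eqref{HS_bound} and \eqref{hopf} on $\DD_{\eta/4}$, and then \eqref{mean_value}, we get
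$$
\E\sup_{\DD_{\eta/2}}\|(\Psi Y)^{n_0}\|_{\HS}^2\leq C\eta^{-2}n_0^2N^2e^{-c(\log N)^2}.
$$
Thus a.a.s., for all $z\in\DD_{\eta/2}$, every eigenvalue $\la$ of $\Psi Y(z)$ satisfies $|\la|^{n_0}\leq N^{-4}$. The series $-\log\det(1-\Psi Y)=\sum_{k\geq1}\Tr(\Psi Y)^k/k$ then converges uniformly on $\DD_{\eta/2}$, and the terms with $k>n_0$ add up to at most $N^2\sum_{j\geq1}N^{-4j}\leq2N^{-2}$. By Cauchy's estimate,
\begin{equation}\label{truncation}
\sup_{\DD_\eta}|g+\Xi|\leq1\qquad\text{a.a.s.}
\end{equation}

\emph{Upper bound in the absence of eigenvalues.} Let $\eta_1:=1/\log N$. For $z\in\DD_{\eta_1/2}$, \eqref{trace_bound} and \eqref{hopf} give
$$
\big(\E|\Xi(z)|^2\big)^{1/2}\leq C\sum_{k\geq1}k(1-c\eta_1)^{k/2}\leq C(\log N)^2 .
$$
By \eqref{mean_value}, $\E\sup_{\DD_{\eta_1}}|\Xi|^2\leq C(\log N)^6$. Markov's inequality and \eqref{truncation} show that a.a.s. $|g|\leq2(\log N)^4$ on $\DD_{\eta_1}$.

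Let $\mathcal E$ be the event that $\cL$ has no eigenvalue in $\DD(z_0,r)$. Recall that $\cM$ has none there either. On $\mathcal E$, the function $g$ is holomorphic on $\DD(z_0,r)$ and bounded by $4N^2/r$ on $\DD(z_1,2d)$. We apply Hadamard's three circles theorem with radii $(1-\eta_1)d$, $d$ and $2d$. The outer circle has weight $O(\eta_1)$, so that
$$
\sup_{\DD_0}|g|\leq2(\log N)^4\,(4N^2/r)^{C\eta_1}\leq C(\log N)^4 .
$$
Using \eqref{truncation} once more, we conclude that
\begin{equation}\label{reduction}
\PP(\mathcal E)\leq\PP\big(|\Xi(z_*)|\leq C(\log N)^4\big)+o(1).
\end{equation}

\emph{Anti-concentration.} Define $\Xi_Q$ like $\Xi(z_*)=\sum_{k\leq n_0}T(Y',Y,\dots,Y)$, with $Q$ in place of $T$. By Theorem \ref{thm:traces}, for each fixed $q$, the mixed moments of order $q$ of $\Xi(z_*)$ and of $\Xi_Q$ differ by $O(n_0^{2q+2}N^{-1/2})=o(1)$.

Let $\mathcal A_k:=\partial_z\,y(z)^{\otimes k}$ at $z=z_*$; this operator commutes with $\Sigma$. Up to an additive constant, $\Xi_Q=\sum_{k\leq n_0}k^{-1}\langle\zeta_k,\mathcal A_k\zeta_k\rangle$. The summands are independent, and Wick's formula gives
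$$
\varsigma^2:=\E|\Xi_Q|^2\geq\E|\Xi_Q-\E\Xi_Q|^2=\sum_{k=1}^{n_0}\frac1k\sum_{j=0}^{k-1}\Tr\big(\Sigma^j\mathcal A_k\mathcal A_k^*\big).
$$
If $j$ has order $e$ in $\mathbb Z/k\mathbb Z$, then
$$
\Tr\big(\Sigma^j\mathcal A_k\mathcal A_k^*\big)=\partial_z\partial_{\bar z}\Tr\big(\Sigma^j(yy^*)^{\otimes k}\big)=\partial_z\partial_{\bar z}\big(\Tr(yy^*)^e\big)^{k/e}.
$$
The function differentiated on the right is the $2k$-th power of a Schatten norm of the holomorphic function $y$. It is subharmonic, so every term is non-negative. For $j=0$ the term is $\partial_z\partial_{\bar z}F_N^k\geq kF_N^{k-1}\|y'\|_{\HS}^2$. With \eqref{test_point} and $n_0\geq1/\eta$, this yields
\begin{equation}\label{variance}
\varsigma^2\geq c\sum_{k=1}^{n_0}(1-C\eta)^{k-1}\geq c(\log N)^{10}.
\end{equation}

The variable $\Xi_Q/\varsigma$ is a polynomial of degree two in Gaussian variables, normalized in $L^2$. Hypercontractivity and the Carbery--Wright inequality \cite{CW} give, for $q\geq2$ and $\eps>0$,
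$$
\big(\E|\Xi_Q/\varsigma|^q\big)^{1/q}\leq q,\qquad \PP\big(|\Xi_Q/\varsigma|\leq\eps\big)\leq C\sqrt\eps,
$$
with a universal constant $C$. Every subsequence therefore has a further subsequence along which $\Xi_Q/\varsigma$ converges in law and in moments. The limit has exponential tails, so it is determined by its moments, and it has no atom at $0$. By the method of moments, $\Xi(z_*)/\varsigma$ has the same limit. Since $(\log N)^4/\varsigma\to0$ by \eqref{variance}, the right side of \eqref{reduction} tends to $0$.
\end{proof}

\begin{theorem}[Limit of the spectral gap]\label{thm:gap}
For every $m\geq1$ and $\ga>0$, the gap $\Delta_N$ converges in probability to the unique solution $\Delta\in(0,2\delta)$ of \eqref{gap_equation}.
\end{theorem}

\begin{proof}
The norm of $\cL$ is bounded by a constant $C$, since $\|L_a\|^2\leq\|W\|$. Let $0<\eps<\Delta$. For $\Re z\geq-\Delta+\eps$ we have $F(z)\leq F(\Re z)<F(-\Delta)=1$. Theorem \ref{thm:outside}, applied to $\{\Re z\geq-\Delta+\eps,\ |z|\leq C\}$, shows that $\Delta_N\geq\Delta-\eps$ a.a.s. On the other hand $-\Delta\in\sU\cap\partial\sV$. By Theorem \ref{thm:boundary}, there is a.a.s. an eigenvalue in $\DD(-\Delta,\eps)$, so that $\Delta_N\leq\Delta+\eps$.
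\end{proof}

When $H$ is a GUE matrix, $\Delta_N\leq\|\cL\|$ is bounded in $L^2$, so the mean gap considered in \cite{Can} also converges to $\Delta$. \medskip

It remains to compare $\Delta$ with $2\delta$ at the two ends of the range of $\ga$, with $m$ fixed. For weak dissipation, they differ at second order.

\begin{proposition}[Weak dissipation]\label{prop:weak}
As $\ga\to0$,
$$
2\delta=2m\ga-4m\ga^2+O(\ga^3),\qquad \Delta=2m\ga-4b_*m\ga^2+o(\ga^2),
$$
where $b_*\approx1.75$ is the unique solution in $(1,\infty)$ of
$$
I(b):=\frac2\pi\int_0^\pi\frac{\sin^3\vartheta}{b-\sin\vartheta}\,d\vartheta=1 .
$$
\end{proposition}

\begin{proof}
The first expansion follows from \eqref{def_delta}, as $u_0=1+O(\ga^2)$. The function $I$ decreases from $\infty$ to $0$ on $(1,\infty)$. Fix $b>1$ and put $x:=-2m\ga+4bm\ga^2$, which exceeds $-2\delta$ for small $\ga$. Since $F$ is monotone, it is enough to show that $F(x)\to I(b)$.

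In \eqref{plancherel}, substitute $E'=-E+2m\ga^2p$. By \eqref{identities} and $|u|,|v|<1$,
$$
(u+v)D(u,v)=x+2im\ga^2p+\Gamma(u,v)=2m\ga^2\big(2b+ip-u-v+O(\ga)\big),
$$
uniformly in $E$ and $p$. Hence
$$
F(x)=\frac{1+O(\ga)}{2\pi^2}\iint_{\mathbb{R}^2}\frac{|u+v|^2}{|2b+ip-u-v+O(\ga)|^2}\,dE\,dp .
$$
As $\ga\to0$ with $E,p$ fixed, Proposition \ref{prop:resolvent} shows that $u\to u_*$ and $v\to\bar u_*$, where $u_*$ is the unique solution of $1/u_*-u_*=iE$ with $|u_*|\leq1$ and $\Re u_*\geq0$. We have $\Re u_*=\sin\vartheta$ if $E=2\cos\vartheta$ with $\vartheta\in[0,\pi]$, and $\Re u_*=0$ if $|E|>2$.

Since $b>1$ and $\|\fk\|$ stays bounded, the integrand is at most
$$
\frac C{1+p^2}\Big(\frac1{1+E^2}+\frac1{1+(E-2m\ga^2p)^2}\Big).
$$
This bound converges pointwise as $\ga\to0$, and its integral is the same for all $\ga\geq0$. By the generalized dominated convergence theorem,
$$
F(x)\to\frac1{2\pi^2}\int_{-2}^2\frac{4\pi(\Re u_*)^2}{2b-2\Re u_*}\,dE=I(b). \qedhere
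$$
\end{proof}

\begin{proposition}[Strong dissipation]\label{prop:strong}
As $\ga\to\infty$, we have $\Delta/2\delta\to1$. More explicitly,
$$
\Delta\sim2^{1/3}\ga^{-1/3}\quad\text{if }m=1,\qquad\qquad \Delta\sim2(\sqrt m-1)^2\ga\quad\text{if }m\geq2 .
$$
\end{proposition}

\begin{proof}
By \eqref{def_delta}, the number $p_0:=1+\ga u_0$ solves $(p_0-1)^2(\ga^{-2}+mp_0^{-2})=1$. For $m\geq2$ this gives $p_0\to\sqrt m/(\sqrt m-1)$, and for $m=1$ it gives $p_0^3\sim2\ga^2$. Thus $2\delta=2m\ga/p_0^2$ has the stated asymptotics, and $\delta/\ga\to\la_-$ in both cases. It suffices to prove that, for each $\eps\in(0,1)$, we have $F(-2(1-\eps)\delta)<1$ when $\ga$ is large.

Rescale time by setting $S^\ga(t):=S(t/\ga)$ and $\kappa^\ga(s,t):=\ga^{-1}\kappa(s/\ga,t/\ga)$. Then
$$
F(-2(1-\eps)\delta)=\frac1m\int_0^\infty\!\!\int_0^\infty e^{\nu(s+t)}|\kappa^\ga(s,t)|^2\,ds\,dt,\qquad \nu:=\frac{2(1-\eps)\delta}\ga\to\nu_\infty:=2(1-\eps)\la_- .
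$$
Since $\fk/\ga\to-\fw$ in norm, we have $S^\ga(t)\to\int e^{-2t\la}d\mu$ and $\kappa^\ga(s,t)\to\int2\la e^{-(s+t)\la}d\mu$, locally uniformly. An integration by parts and Proposition \ref{prop:decay} give, for $t_0\geq0$,
$$
\int_{t_0}^\infty e^{\nu t}\kappa^\ga(t,t)\,dt=e^{\nu t_0}S^\ga(t_0)+\nu\int_{t_0}^\infty e^{\nu t}S^\ga(t)\,dt\leq\eps^{-1}e^{\nu t_0}S^\ga(t_0).
$$
By \eqref{CS}, the complement of $[0,t_0]^2$ contributes at most $2\eps^{-2}e^{\nu t_0}S^\ga(t_0)$ to the double integral. This tends to $0$ as $\ga\to\infty$ and then $t_0\to\infty$, because $2\la>\nu_\infty$ for $\mu$-almost every $\la$. We can therefore pass to the limit:
$$
\lim_{\ga\to\infty}F(-2(1-\eps)\delta)=\frac1m\iint\frac{4\la\la'\,d\mu(\la)\,d\mu(\la')}{(\la+\la'-\nu_\infty)^2}<\frac1m\Big(\int\frac{\la\,d\mu(\la)}{\la-\la_-}\Big)^2 .
$$
The strict inequality comes from $(\la+\la'-2\la_-)^2>4(\la-\la_-)(\la'-\la_-)$ for $\la\neq\la'$. By \eqref{MP}, the last integral equals $(\la_+-\la_-)/4=\sqrt m$, so the limit is less than $1$.
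\end{proof}

\end{document}
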